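\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\e}[1]{e\left(#1\right)}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Sharply truncated sums of $SL(3,\Z)$ Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sum of $S_{w_l}(\psi_m,\psi_n,c)/(c_1c_2)$ over $c_1\le x_1$, $c_2\le x_2$ is $O((x_1x_2)^{5/14+\epsilon})$, where $S_{w_l}$ is the long-element Kloosterman sum of $SL(3,\Z)$. There is no smoothing and no condition on the relative size of $x_1$ and $x_2$, and any smaller exponent would improve the Kim--Sarnak bound. The spectral theories of $SL(3)$ and $SL(2)$ leave an intermediate range of moduli uncovered. We treat it by dualizing a second moment over the indices and applying the large sieve to the dual sum.
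\end{abstract}

\maketitle

\section{Introduction}

The Kloosterman sums
\[ S(a,b,c)=\sum_{x\bar x\equiv1\,(\mathrm{mod}\,c)}\e{\frac{ax+b\bar x}{c}},\qquad e(x)=e^{2\pi ix}, \]
entered number theory through the circle method. For fixed $a\neq0$, Weil's bound is $S(a,b,c)\ll c^{1/2+\epsilon}$. Linnik and Selberg predicted further cancellation when one sums over $c$, and Kuznetsov \cite{Ku} was the first to prove some.

\begin{thm}[Kuznetsov]
For fixed $a,b\ge1$, we have $\sum_{c\le x}S(a,b,c)/c\ll x^{1/6+\epsilon}$.
\end{thm}

The Kloosterman sums of $SL(3,\Z)$ were introduced by Bump, Friedberg and Goldfeld \cite{BFG}. The principal one belongs to the long Weyl element $w_l$. It has two moduli $c=(c_1,c_2)$ and indices $m,n\in\Z^2$, and we assume throughout that $m_1m_2n_1n_2\ne0$. Stevens \cite{St} showed that
\begin{equation}\label{eq:Stevens}
S_{w_l}(\psi_m,\psi_n,c)\ll_{m,n,\epsilon}(c_1c_2)^{\frac12+\epsilon}\gcd(c_1,c_2)^{\frac12}.
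\end{equation}
Cancellation over the moduli was found by Buttcane. For $f$ compactly supported on $(\R^+)^2$, put
\[ \mathcal S_f(X,Y)=\sum_{c_1,c_2\ge1}\frac{S_{w_l}(\psi_m,\psi_n,c)}{c_1c_2}f\left(\frac{Xc_2}{c_1^2},\frac{Yc_1}{c_2^2}\right), \]
which is $O((XY)^{1/2+\epsilon})$ by \eqref{eq:Stevens}. The main theorem of \cite{B1} bounds the sum of $\mathcal S_f(X,Y)$ over the four signs of $n$ by
\[ (XY)^\epsilon\left((XY)^{\frac5{14}}+X^{\frac12}+Y^{\frac12}\right), \]
for large $X,Y$ and $f$ eight times differentiable in each variable. The arithmetic Kuznetsov formula of \cite{B4,B5} later gave the following.

\begin{thm}[Buttcane]
For smooth $f$ and $X^2Y,XY^2>1$,
\[ \mathcal S_f(X,Y)\ll(XY)^{\frac5{14}+\epsilon}+X^{-1-\epsilon}+Y^{-1-\epsilon}. \]
\end{thm}

The extra terms dominate once $c_2>c_1^{11/3}$, and the bound is worse than trivial once $c_2>c_1^5$. The case of distant moduli is posed as a problem in \cite{B5}, and that of a sharp cutoff in \cite{B6}. Our main result settles both on $SL(3)$, with no loss in the exponent.

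\begin{thm}\label{thm:main}
For all $x_1,x_2\ge1$,
\[ \sum_{c_1\le x_1}\sum_{c_2\le x_2}\frac{S_{w_l}(\psi_m,\psi_n,c)}{c_1c_2}\ll_{m,n,\epsilon}(x_1x_2)^{\frac5{14}+\epsilon}. \]
\end{thm}

\begin{cor}\label{cor:main}
For $f\in C_c^2((\R^+)^2)$ and all $X,Y>0$, we have $\mathcal S_f(X,Y)\ll(XY)^{5/14+\epsilon}$. The unweighted Kloosterman zeta function
\[ \sum_{c_1,c_2\ge1}S_{w_l}(\psi_m,\psi_n,c)\,c_1^{-1-s_1}c_2^{-1-s_2}, \]
summed over expanding rectangles, converges to a holomorphic function on the region $\Re s_1,\Re s_2>\frac5{14}$.
\end{cor}

The analogue of the Linnik--Selberg conjecture would replace $\frac5{14}$ by $0$, and we do not prove this. The obstacle is the Ramanujan--Selberg conjecture. Let $\theta$ be the supremum of the real parts of the Langlands parameters of the principal series cusp forms for $SL(3,\Z)$. Kim and Sarnak \cite{KS} proved $\theta\le\frac5{14}$ (see also \cite[Theorem 4]{B2}).

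\begin{thm}\label{thm:converse}
Suppose Theorem~\ref{thm:main} holds with an exponent $\beta\ge0$ in place of $\frac5{14}$, for $m=(1,1)$ and all $n\in\{\pm1\}^2$. Then $\theta\le\beta$.
\end{thm}

The proof of Theorem~\ref{thm:main} has three parts. Say $c_1\le c_2$. For $c_2\le c_1^{11/3}$ we use Buttcane's formula, together with a density estimate of the kind introduced on $SL(3)$ by Blomer \cite{Bl}. For $c_2\ge c_1^{17/4}$ we fix $c_1$ and run the argument of Goldfeld and Sarnak \cite{GS} on $\Gamma_1(c_1)$. This is close in spirit to the work of Blomer and Mili\'cevi\'c \cite{BM}, and it needs a form of Humphries' density theorem \cite{Hu}.

Between these ranges the spectral bounds give only the exponent $\frac38$, and the main new idea is needed there. We embed the sum in a second moment over $n$ and transform it by a geometric version of the Rankin--Selberg functional equation. (That functional equation was used for large sieve inequalities in \cite{DK,Yo}.) The result is a bilinear form in classical Kloosterman sums, which we bound by a spacing argument like the double large sieve of Bombieri and Iwaniec \cite{BI}.

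\section{Background}

Implied constants may depend on $m,n$ and on a fixed small $\epsilon>0$. We write $\jb{s}=1+|s|$ and $\Gamma=SL(2,\Z)$, and $\Gamma_\infty\subset\Gamma$ is the group of upper unipotent matrices.

\subsection{The Kloosterman sums}
Let $U$ be the group of matrices $x=\smat{1&x_2&x_3\\&1&x_1\\&&1}$, and put $\psi_m(x)=e(m_1x_1+m_2x_2)$. As in \cite{B1}, $S_{w_l}(\psi_m,\psi_n,(q,c))$ is the sum of $\psi_m(x)\psi_n(x')$ over the double cosets
\[ x\begin{pmatrix}&&1/c\\&-c/q&\\q&&\end{pmatrix}x'=\begin{pmatrix}u&A\\q&v\end{pmatrix}\in U(\Z)\backslash SL(3,\Z)/U(\Z). \]
Here $u$ is a column, $v$ is a row and $A$ is $2\times2$. Exchanging the moduli only permutes the indices, up to sign \cite{BFG}. Multiplying out gives $u_2=qx_1$, $v_1=qx_2'$ and
\[ M:=uv-qA=\smat{1&x_2\\&1}\smat{&-q/c\\c&}\smat{1&x_1'\\&1}. \]
So we consider triples $(u,M,v)$, where $M$ is an integer matrix of determinant $q\ge1$, the vectors $u,v$ are taken modulo $q$, and $M\equiv uv\pmod q$. Every such triple comes from a matrix in $SL(3,\Z)$, so $u$ and $v$ have order $q$. The group $\Gamma$ acts on the left by $(\sigma u,\sigma M,v)$ and on the right by $(u,M\sigma,v\sigma)$. Let $\mathcal G$ be the set of left $\Gamma_\infty$-orbits. Then
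\begin{equation}\label{eq:S}
S_{w_l}(\psi_m,\psi_n,(q,c))=\sum_{\substack{\gamma\in\mathcal G/\Gamma_\infty\\\det M=q,\ M_{21}=c}}\e{\frac{m_1u_2+n_2v_1}q+\frac{m_2M_{11}+n_1M_{22}}c}.
\end{equation}
We use this formula also for $c<0$, which amounts to changing the sign of $m_1$. The sum is unchanged if $m_1$ and $n_2$ both change sign.

Given $v$, the rows of $M$ may be any oriented basis of the lattice $\Z v+q\Z^2$, and they determine $u$. So $\gamma\in\mathcal G$ is described by $\alpha=v/q\in\Q^2/\Z^2$ and the bottom row $z$ of $M$, which is any primitive vector of this lattice. Write $\alpha_1=f/D$ and $D\alpha_2=a/r$ in lowest terms, so that $q=Dr$. Choose $f\bar f\equiv1\pmod D$ and $a\bar a\equiv1\pmod r$. The lattice has the basis $(r,\bar fa)\equiv\bar fv$ and $(0,D)\equiv D\bar av\pmod q$. Hence, with $k,d$ running over coprime integers,
\begin{equation}\label{eq:param}
z=k(r,\bar fa)+d(0,D),\qquad\frac{u_2}q\equiv\frac{k\bar f}q+\frac{d\bar a}r,\qquad\frac{M_{11}}{M_{21}}\equiv\frac{\bar d}k\pmod1,
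\end{equation}
the last for $k\ne0$.

We will twice meet the sums
\[ R_q(c)=\sum_{\substack{\sigma\in\Gamma_\infty\backslash\Gamma/\Gamma_\infty\\\sigma_{21}=c}}\e{m_2\frac{\sigma_{11}+\sigma_{22}}c}\sum_{u\text{ of order }q}\e{m_1\frac{(\sigma u)_2-u_2}q}. \]

\begin{lem}\label{lem:R}
We have $\sum_{0<|c|\le X}|R_q(c)/c|\ll(qX)^{1/2+\epsilon}$.
\end{lem}
\begin{proof}
The inner sum is $\sum\mu(q/l)l^2$, taken over $l\mid q$ such that $l'=l/(l,m_1)$ divides both $c$ and $\sigma_{22}-1$. Write $|c|=c'c''$ with $l'\mid c'\mid l'^\infty$ and $(c'',l')=1$. We bound the sum over $\sigma_{22}$ trivially modulo $c'$ and by Weil modulo $c''$, which gives $O(c'c''^{1/2+\epsilon}/l)$. The total is therefore $\ll X^{1/2+\epsilon}\sum_{l\mid q}l\sum_{c'}c'^{-1/2}\ll(qX)^{1/2+\epsilon}$.
\end{proof}

\subsection{The arithmetic Kuznetsov formula}
For $f\in C_c^\infty((\R^\times)^2)$ put
\[ \mathcal K(f)=\sum_{\varepsilon\in\{\pm1\}^2}\sum_{c_1,c_2\ge1}\frac{S_{w_l}(\psi_m,\psi_{-\varepsilon n},c)}{c_1c_2}f\left(\frac{\varepsilon_2m_1n_2c_2}{c_1^2},\frac{\varepsilon_1m_2n_1c_1}{c_2^2}\right). \]
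The minus sign reflects the different choice of $w_l$ in \cite{B5}. The Kloosterman sums are real, and after complex conjugation \cite[Theorem 2]{B5} reads as follows.

\begin{thm}[Buttcane]
We have
\begin{equation}\label{eq:Kuz}
\mathcal K(f)=\int\lambda_\varphi(m)\overline{\lambda_\varphi(n)}\tilde f(\varphi)\,d\varphi,\qquad\tilde f(\varphi)=\frac14\int f(y)K^d(y,\mu)\frac{dy_1dy_2}{(y_1y_2)^2}.
\end{equation}
Here $d\varphi$ is a positive measure on the Hecke cusp forms and Eisenstein series of all minimal weights $d\ge0$, with mass $\frac43L(1,\mathrm{Ad}^2\varphi)^{-1}$ at a cusp form. The form $\varphi$ has Langlands parameters $\mu$ and Hecke eigenvalues $\lambda_\varphi(m)\ll_m1$, and $K^d$ is the long-element Bessel function.
\end{thm}

We have $\mu_1+\mu_2+\mu_3=0$. For $d\ge2$, $\mu=(\frac{d-1}2+it,-\frac{d-1}2+it,-2it)$ with $t$ real. For $d\le1$, either $\mu$ is imaginary, or $\varphi$ is a cusp form with
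\[ \mu=(\sigma+it,-\sigma+it,-2it),\qquad0<\sigma\le\theta. \]
We put $\sigma=0$ in all other cases, and call $\varphi$ \emph{exceptional} if $\sigma>2\epsilon$. The Weyl law gives
\begin{equation}\label{eq:Weyl}
\int_{\|\mu-\mu'\|\le1}d\varphi\ll(1+\|\mu'\|)^{3+\epsilon}.
\end{equation}
For cusp forms with $d=0$, $d=1$ and $d\ge3$ this follows from Theorem 1 of \cite{Bl}, \cite{B2} and \cite{B3} respectively. For Eisenstein series it follows from the Weyl law on $SL(2)$ and the standard lower bounds for $L$-functions on the $1$-line. For $d=2$ it is stated in \cite[\S3.3]{B5} with the argument omitted. We will deduce that case from the rough polynomial bound of \cite{B3}.

By \cite[\S3.2]{B5}, $K^d(\cdot,\mu)$ is an eigenfunction of two differential operators, with eigenvalues $1-\frac12\sum\mu_j^2$ and $\mu_1\mu_2\mu_3$. They are polynomials in the $y_i\partial_{y_i}$ and the $y_i$, of degrees $2$ and $3$ if each $y_i$ is given degree $2$.

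With $\varepsilon=\sgn y$, we also have the Mellin--Barnes integral
\begin{equation}\label{eq:MB}
K^d(y,\mu)=\iint|4\pi^2y_1|^{1-s_1}|4\pi^2y_2|^{1-s_2}\hat K^d_\varepsilon(s,\mu)\frac{ds}{(2\pi i)^2}.
\end{equation}
For $d\ge2$ the kernel is \cite[\S3]{B3}
\begin{equation}\label{eq:Kd}
\hat K^d_\varepsilon=\frac{B^\varepsilon}{4\pi^2}\,\frac{\Gamma(\frac{d-1}2+s_1-it)\,\Gamma(\frac{d-1}2+s_2+it)}{\Gamma(\frac{d+1}2-s_1+it)\,\Gamma(\frac{d+1}2-s_2-it)},
\end{equation}
where, in terms of the beta function, $B^{++}=0$, $B^{--}=(-1)^dB(s_1+2it,s_2-2it)$, $B^{-+}=B(s_2-2it,1-s_1-s_2)$ and $B^{+-}=B(s_1+2it,1-s_1-s_2)$.

For $d\le1$, put $\kappa=(d,d,0)$, $G_0(s)=\Gamma(s)\cos\frac{\pi s}2$ and $G_1(s)=i\Gamma(s)\sin\frac{\pi s}2$, with subscripts read modulo $2$. Then
\begin{equation}\label{eq:K01}
\hat K^d_\varepsilon=\frac1{2\pi^4}\sum_{\delta\in\{0,1\}^2}\frac{(-\varepsilon_1)^{\delta_1}(-\varepsilon_2)^{\delta_2}}{G_{\delta_1+\delta_2}(s_1+s_2)}\prod_{j=1}^3G_{\delta_1+\kappa_j}(s_1-\mu_j)G_{\delta_2+\kappa_j}(s_2+\mu_j).
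\end{equation}
To check this, close the contours in \eqref{eq:MB} to the left, using $G_{\delta+l}(s-l)=i^lG_\delta(s)\Gamma(1-s)/\Gamma(1-s+l)$. The residues at $(\mu_a-l_1,-\mu_b-l_2)$ vanish for $a=b$, and the others sum to
\[ \frac1{16\pi}\sum_{\{a,b,c\}=\{1,2,3\}}\frac{(-\varepsilon_1)^{\kappa_a}(-\varepsilon_2)^{\kappa_b}}{t_{ab}t_{ac}t_{cb}}J_{w_l}(y,(\mu_b,\mu_c,\mu_a)). \]
Here $J_{w_l}$ is the power series of \cite[\S4.5]{B2}, and $t_{ab}$ is $\sin\frac\pi2(\mu_a-\mu_b)$ if $\kappa_a=\kappa_b$ and $-i\cos\frac\pi2(\mu_a-\mu_b)$ otherwise. This is the definition of $K^d$ in \cite{B2,B4}.

For every $d$, when $\Re s_1,\Re s_2\le\frac25$ are bounded and $s$ stays away from the poles, Stirling's formula gives
\begin{equation}\label{eq:Stirling}
\hat K^d_\varepsilon(s,\mu)\ll\jb{s_1+s_2}^{\frac12-\Re(s_1+s_2)}\prod_{j=1}^3\jb{s_1-\mu_j}^{\Re s_1-\frac12}\jb{s_2+\mu_j}^{\Re s_2-\frac12}.
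\end{equation}

\section{Methods}

For $C_0\ge\frac12$ and $1\le T\ll C_0$, a \emph{weight of type $(C_0,T)$} is a smooth function $\omega$, supported in a subinterval of $[C_0,2C_0]$ of length $C_0/T$, with $\omega^{(j)}\ll_j(T/C_0)^j$. Let $\omega_i$ have type $(C_i,T_i)$, where $C_1\le C_2$, and put
\[ \Sigma=\sum_{c_1,c_2}\frac{S_{w_l}(\psi_m,\psi_n,c)}{c_1c_2}\omega_1(c_1)\omega_2(c_2),\qquad C=C_1C_2. \]
We may assume that $C$ is large. We write $A\lesssim B$ for $A\ll C^{O(\epsilon)}B$, and call a quantity \emph{negligible} if it is $O(C^{-A})$ for every $A$.

The sum of $\gcd(c_1,c_2)^{1/2}$ over $c_2$ in an interval of length $H$ is $\ll c_1^\epsilon(H+c_1^{1/2})$. So \eqref{eq:Stevens} gives, even with absolute values inside the sum,
\begin{equation}\label{eq:trivial}
\Sigma\lesssim\frac{C^{1/2}}{T_1T_2}+C^{1/4}.
\end{equation}
The spectral expansions on $SL(3)$ and $SL(2)$ give the next two bounds, which we prove in sections \ref{sec:SL3} and \ref{sec:SL2}.

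\begin{prop}\label{prop:SL3}
If $T_1,T_2\le C^{1/7}$, then $\Sigma\lesssim C^{5/14}+C_2/C_1^2$.
\end{prop}

\begin{prop}\label{prop:SL2}
We have $\Sigma\lesssim C_1^{3/2}\big(T_2^{1/2}+(C_2/C_1^{7/2})^{7/32}\big)$.
\end{prop}

For $C_2=C_1^{19/5}$, $T_1=1$ and $T_2=C_1^{3/5}$, all three bounds are $C^{3/8}$. The range where none of them reaches $C^{5/14}$ is covered by the following estimate.

\begin{prop}\label{prop:mid}
If $T_2\le C^{1/7}$, $C_1\le C^{3/14}$ and $C_1^3T_2\ge C^{5/7}$, then $\Sigma\lesssim C^{5/14}$.
\end{prop}

Section \ref{sec:moment} reduces this to a bound for a dual sum, which is proved in section \ref{sec:bounds}. The results of the introduction are deduced in section \ref{sec:appl}.

\section{The $SL(3)$ Spectral Expansion}\label{sec:SL3}

\subsection{The Integral Transforms}

\begin{lem}\label{lem:transform}
Fix $f_0\in C_c^\infty((\R^\times)^2)$ and let $f(y)=f_0(y_1/Y_1,y_2/Y_2)|y_1|^{i\tau_1}|y_2|^{i\tau_2}$. Put $T=1+|\tau_1|+|\tau_2|$ and $B=\jb{\tau_1+\tau_2}$. Suppose that $BY_2\le\jb{\tau_2}$, and let $C$ be any large number with $T,Y_i^{\pm1}\le C^{O(1)}$. With negligible error, \eqref{eq:Kuz} may be restricted to
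\begin{equation}\label{eq:restrict}
\|\mu\|\le C^\epsilon(T+Y_1^{1/2}),\qquad\min_j|\mu_j+i\tau_2|\le C^\epsilon.
\end{equation}
In this range the non-exceptional forms contribute $\lesssim T^2+Y_1$, and the exceptional ones satisfy $\tilde f(\varphi)\lesssim(Y_1Y_2)^{-\sigma}\jb t^{2\sigma-1}$.
\end{lem}
\begin{proof}
For large $\mu$, the operator of degree $j$ has eigenvalue $\gg\|\mu\|^j$ for $j=2$ or $j=3$. Each application of its adjoint to $f$ costs $O((T+Y_1^{1/2})^j)$. Repeated integration by parts gives the first restriction.

Now insert \eqref{eq:MB}. The Mellin transform of $f$ is entire and is
\[ \ll_AY_1^{-\Re s_1}Y_2^{-\Re s_2}(1+\|s-i\tau\|)^{-A}, \]
so we may use the lines $\Re s_1=\Re s_2=\sigma+\epsilon$. The rapid decay also lets us replace $s$ by $i\tau$ inside the brackets in \eqref{eq:Stirling}. Put $A_1=\prod_j\jb{i\tau_1-\mu_j}$ and $A_2=\prod_j\jb{i\tau_2+\mu_j}$. If the second restriction fails, then $A_2\gg C^\epsilon\jb{\tau_2}\ge C^\epsilon BY_2$. We may then move the part $|s_2-i\tau_2|\le C^{\epsilon/2}$ of the contour far to the left without crossing a pole, and the result is negligible.

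In the range \eqref{eq:restrict} we get
\[ \tilde f(\varphi)\lesssim(BY_1Y_2)^{-\sigma}(A_1A_2/B)^{\sigma-1/2}. \]
An exceptional form has $2t$ close to $\tau_2$, or $t$ close to $-\tau_2$. In the first case $A_2\gtrsim\jb t^2$ and $A_1\gtrsim B$. In the second, $A_2\gtrsim\jb t$ and $A_1\gtrsim B^2\jb{\tau_1+2t}\gtrsim B\jb t$. This proves the last claim.

It remains to show that, over the range \eqref{eq:restrict},
\begin{equation}\label{eq:tempered}
\int(A_1A_2/B)^{-1/2}d\varphi\lesssim T^2+Y_1.
\end{equation}
Up to order and $O(C^\epsilon)$, we have $\mu=(\frac i2\tau_2+\nu,\frac i2\tau_2-\nu,-i\tau_2)$ with $\nu\in\Z\cup i\Z$. By \eqref{eq:Weyl}, each $\nu$ carries mass $\lesssim(T+|\nu|)^3$. Moreover
\[ A_1A_2/B\gtrsim\prod_\pm\jb{\nu\pm i(\tau_1-\tfrac12\tau_2)}\jb{\nu\pm\tfrac32i\tau_2}. \]
For $|\nu|\le3T$, at least two of the four factors are $\gg T$, and Cauchy's inequality on the other two gives a total $\lesssim T^2$. For larger $\nu$ all four are $\gg|\nu|$, and $\sum|\nu|\lesssim T^2+Y_1$.
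\end{proof}

\subsection{Positivity}
In this subsection $m=n=(1,1)$. Fix a smooth $g\ge0$, supported so close to $1$ that $\tilde g(s)=\int g(y)y^{-s-1}dy$ has no zero in $|s|\le2$. Put
\[ f_{X,\tau}(y)=g(4\pi^2X|y_1|)\,g(4\pi^2X|y_2|)\,|y_1/y_2|^{i\tau}. \]
Integrating this against \eqref{eq:MB} produces the factor $X^{s_1+s_2}\tilde g(s_1-i\tau)\tilde g(s_2+i\tau)$.

We first prove \eqref{eq:Weyl} for $d=2$. Let $\mathcal N(\tau)$ be the mass of the weight two cusp forms with $|t-\tau|\le1$. For large $|\tau|$, take $X=|\tau|^{\epsilon-1}$ and let $f$ be the restriction of $f_{X,\tau}$ to $y_1<0<y_2$. The sum $\mathcal K(f)$ is empty. The proof of Lemma~\ref{lem:transform}, applied to the rest of the spectrum, bounds that part by $|\tau|^{2+O(\epsilon)}$.

For $d=2$, start from $\Re s_1=\Re s_2=\frac14$ in \eqref{eq:Kd} and move $s_1$ far to the left. In the first residue, at $s_1=it-\frac12$, move $s_2$ to $\Re s_2=-\frac34$. The pole at $s_2=2it$ is harmless, as $\jb{t-\tau}\jb{2t+\tau}\gg|\tau|$. By \eqref{eq:Stirling}, $\tilde f(\varphi)$ is a fixed non-zero multiple of
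\[ \frac{|\tilde g(-\frac12+i(t-\tau))|^2}{X(\frac14+9t^2)}+O_A\left(|\tau|^{-1}(X|\tau|)^{-5/4}\jb{t-\tau}^{-A}\right). \]
Hence $\mathcal N(\tau)\ll|\tau|^{3+O(\epsilon)}+|\tau|^{-\epsilon/4}\sum_{j\in\Z}\jb j^{-A}\mathcal N(\tau+j)$. Iterating from a polynomial bound gives \eqref{eq:Weyl}.

\begin{lem}\label{lem:positive}
Let $d\in\{0,1\}$, $X\ge2$ and $f=\sgn(y_1y_2)^df_{X,\tau}$. Then
\[ (-1)^d\mathcal K(f)=\mathcal P+O\left((X\jb\tau)^{O(\epsilon)}\jb\tau^2+X^\theta\jb\tau^{-10}\right), \]
where $\mathcal P\ge0$ and $\mathcal P\gg\int X^{2\sigma}\jb t^{2\sigma-1}d\varphi$, the integral being over the exceptional forms of weight $d$ with $|t-\tau|\le1$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:transform}, we need only consider exceptional forms in the range \eqref{eq:restrict}. The sum over signs selects the term $\delta=(d,d)$ of \eqref{eq:K01}. Move both contours to real part $\epsilon$. The double integrals are covered by \eqref{eq:tempered}. Poles are crossed only for forms of weight $d$, at $s_1=\sigma+it$ and $s_2=\sigma-it$. The double residue is a fixed positive multiple of
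\[ (-1)^dG_0(2\sigma)\,|G_d(\sigma+3it)|^2X^{2\sigma}\,|\tilde g(\sigma+i(t-\tau))|^2, \]
and these terms give $\mathcal P$.

In the single residue at $s_2=\sigma-it$, the gamma factors reduce to
\[ G_0(2\sigma)G_d(\sigma-3it)G_0(s_1-\sigma-it)G_d(s_1+2it). \]
Move $s_1$ to $\Re s_1=-\sigma$, where the integral is $\ll\jb t^{-1}\jb{t-\tau}^{-A}$. The possible pole at $s_1=-2it$ gives $O(X^\sigma\jb{t-\tau}^{-A}\jb{2t+\tau}^{-A})$. Both are acceptable by \eqref{eq:Weyl}. The other single residue is symmetric.
\end{proof}

Now let $V$ be large and $X=V^3$. We integrate Lemma~\ref{lem:positive} against $w(\tau/V)$, where $w\in C_c^\infty(\R^\times)$ is non-negative and equals $1$ on $\frac12\le|x|\le3$. On the left, $c_1,c_2\asymp X$ and the $\tau$ integral is $\ll V(1+V|c_1-c_2|/X)^{-2}$. By \eqref{eq:trivial}, that side is $\ll X^{1+O(\epsilon)}$. We obtain the density estimate
\begin{equation}\label{eq:density}
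\int_{\substack{\varphi\text{ exceptional}\\V\le\jb t\le2V}}V^{8\sigma}d\varphi\ll V^{4+O(\epsilon)},
\end{equation}
which is trivial for bounded $V$.

\subsection{Proof of Proposition \ref{prop:SL3}}
By Mellin inversion, $\omega_1(c_1)\omega_2(c_2)$ is a fixed bump function of $(c_1/C_1,c_2/C_2)$ times an integral of $c_1^{it_1}c_2^{it_2}$ against a density $\ll\prod_iT_i^{-1}(1+|t_i|/T_i)^{-A}$. Truncate at $|t_i|\le C^\epsilon T_i$. Then apply Lemma~\ref{lem:transform}, with $f_0$ supported on one quadrant and
\[ Y_1=\frac{C_2}{C_1^2},\qquad Y_2=\frac{C_1}{C_2^2}\le C^{-1/2},\qquad\tau=-\tfrac13(2t_1+t_2,\,t_1+2t_2). \]
With $T=\max(T_1,T_2)$, the non-exceptional forms give $\lesssim T^2+C_2/C_1^2$. An exceptional form occurs only if $\jb t\lesssim T$, and then only for a set of $(t_1,t_2)$ of mass $\lesssim1/T$. By \eqref{eq:density} and $\sigma\le\frac5{14}$, these forms give
\[ \lesssim\frac1T\int_{\jb t\lesssim T}C^\sigma\jb t^{2\sigma-1}d\varphi\lesssim\max_{1\le V\lesssim T}V^2(C/V^6)^{5/14}\le C^{5/14}. \]
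This proves the proposition.

\section{The $SL(2)$ Spectral Expansion}\label{sec:SL2}

We prove Proposition~\ref{prop:SL2}. Fix $q\asymp C_1$, and abbreviate \eqref{eq:S} to $S(c)$. Consider the pairs $(v,g)$, with $v$ of order $q$ and $g\in SL(2,\R)$, modulo $(v,g)\sim(v\sigma,\sigma^{-1}g)$ for $\sigma\in\Gamma$. This space is a copy of $\Gamma_1(q)\backslash SL(2,\R)$, of volume $O(q^2)$. The map $(v,g)\mapsto(u,q^{-1/2}Mg)$ identifies it with the space of pairs $(u,g)$ modulo $(u,g)\sim(\sigma u,\sigma g)$. This map preserves the measure and the Casimir operator $\Delta$.

For $\kappa\in\{0,1\}$, put $\phi_{l,s}(g)=y^se(lx)e^{-2\pi|l|y}e^{i\kappa\vartheta}$ in Iwasawa coordinates, and define
\begin{align*}
P_s(v,g)&=\sum_{(u,M,v)\in\mathcal G}e(m_1u_2/q)\,\phi_{m_2,s}(q^{-1/2}Mg),\\
P'_s(v,g)&=\sum_{\sigma\in\Gamma_\infty\backslash\Gamma}e(-n_2(v\sigma^{-1})_1/q)\,\phi_{n_1,s}(\sigma g).
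\end{align*}
Each is majorized by a Poincar\'e series of level one. So for $\frac32\le\Re s\le4$ they are bounded, and their norms are $O(q)$.

Unfold $\jb{P_s,P'_{\bar s+2}}$ for $1<\Re s\le\frac54$. The terms with $M_{21}=0$ give $O(q^2)$. The others give $S^\kappa(c)=S(c)+(-1)^\kappa S(-c)$, for $c\geq 1$, times a constant multiple of
\[ \tilde c^{-2s}\int_\R\int_0^\infty(1+\xi^2)^{-s}\left(\frac{1+i\xi}{|1+i\xi|}\right)^\kappa e(-n_1\xi y)e^{-2\pi|n_1|y}\,\mathcal E\,y\,dy\,d\xi. \]
Here $\tilde c=c/\sqrt q$, and $\mathcal E=1+O(\min(1,\tilde c^{-2}y^{-1}))$ comes from the exponentials in $\phi_{m_2,s}$. On the strip $\frac12+2\epsilon\le\Re s\le\frac54$, replacing $\mathcal E$ by $1$ causes a holomorphic error
\[ \ll\sum_c|S^\kappa(c)|\,\tilde c^{-2\Re s}\min(1,\tilde c^{-2})\ll q^2, \]
by \eqref{eq:Stevens}. The double integral then becomes a constant multiple of
\[ 4^{-s}\frac{\Gamma(2s+1)}{\Gamma(s\pm\frac\kappa2)\Gamma(s+2\mp\frac\kappa2)}, \]
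which has absolute value $\asymp|s|^{-1/2}$ on the strip.

Let $F_j$ be an orthonormal basis of the cusp forms with eigenvalues $\frac14-\nu_j^2$, $\nu_j>\epsilon$. These occur only for $\kappa=0$, and $\nu_j\le\frac7{64}$ by \cite{KS}. The series $P_s$ is orthogonal to the constants and satisfies
\[ (\Delta-s(1-s))P_s=2\pi(2|m_2|s-\kappa m_2)P_{s+1}. \]
On the complement of the constants and the $F_j$, the resolvent has norm $O(1/|s|)$ on the strip. So this component of $P_s$ continues holomorphically to the strip, with norm $O(q)$. Unfolding also gives
\[ \jb{P_s,F_j}=\rho_j\,(4\pi|m_2|)^{-s}\,\Gamma(s-\tfrac12+\nu_j)\Gamma(s-\tfrac12-\nu_j)/\Gamma(s), \]
and Bessel's inequality at $s=2$ shows that $\sum|\rho_j|^2\ll q^2$. Define $\rho_j'$ likewise from $P_s'$. Altogether,
\[ \sum_{c\ge1}S^\kappa(c)\tilde c^{-2s}-\sum_j\frac{r_j\rho_j\overline{\rho_j'}}{s-\frac12-\nu_j} \]
is holomorphic and $O(q^2|s|^{1/2})$ on the strip, for certain positive $r_j\asymp1$. The Mellin transform $\tilde\omega_2(s)=\int\omega_2(c)c^{s-1}dc$ is $\ll C_2^{\Re s}T_2^{-1}(1+|s|/T_2)^{-A}$. Therefore
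\begin{equation}\label{eq:GS}
\sum_c\frac{S^\kappa(c)}{\tilde c}\omega_2(c)=2\sum_jr_j\rho_j\overline{\rho_j'}\,\tilde\omega_2(2\nu_j)q^{-\nu_j}+O\left(q^2C_2^{4\epsilon}T_2^{1/2}\right).
\end{equation}

The same computation applies to $\jb{P_s,P_{\bar s+2}}$, in the coordinates $(u,g)$. It gives \eqref{eq:GS} with $R_q(c)$ for $S(c)$, with $c$ for $\tilde c$, and with $|\rho_j|^2$ for $\rho_j\overline{\rho_j'}q^{-\nu_j}$. We take a non-negative weight of type $(q^3,1)$ and apply Lemma~\ref{lem:R}, which yields
\[ \sum_j|\rho_j|^2q^{6\nu_j}\lesssim q^2. \]
The same holds for the $\rho_j'$, since $P_s'$ has the same shape in the variable $(-v_2,v_1)$. By Cauchy's inequality, \eqref{eq:GS} is $\lesssim q^2(T_2^{1/2}+(C_2/q^{7/2})^{7/32})$. Averaging over $\kappa$, multiplying by $q^{-3/2}\omega_1(q)$ and summing over $q$ proves Proposition~\ref{prop:SL2}.

\section{Evaluation of the Second Moment}\label{sec:moment}

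Assume the hypotheses of Proposition~\ref{prop:mid}, and put
\[ Q=C_1,\qquad T=T_2,\qquad H=C_2/T,\qquad K=C^{2/7},\qquad N=CT/K. \]
The hypotheses imply
\begin{equation}\label{eq:sizes}
Q^3\ge C^{4/7},\qquad T\ge C^{1/14},\qquad H\ge Q^3,\qquad H\ge Q^2T^{3/2}.
\end{equation}
We may assume that $n_2>0$. Define weights by $w(q)=\omega_1(q)Q/q$ and $\omega(n_2c)=\omega_2(c)C_2/c$. Fix an even $\eta\in C_c^\infty(\R)$ with $\hat\eta\ge0$ and $\hat\eta(0)>0$. By positivity, $|\Sigma|^2\ll C^{-2}\mathcal M$, where
\[ \mathcal M=\sum_{g,l_2\ge1}\sum_{l_1\in\Z}g^6l_2^2\,\hat\eta\left(\frac{g^3l_2^2l_1}N\right)\Big|\sum_{q,c}S_{w_l}(\psi_m,\psi_l,(q,c))\,w(gq)\,\omega(g^2l_2c)\Big|^2. \]
The sum over $g$ corresponds to the factor $\zeta(3s)$ in a Rankin--Selberg convolution. It will remove all coprimality conditions from the dual sum.

Open the square using \eqref{eq:S}, and apply Poisson summation in $l_1$. This gives a sum over $(\gamma,\gamma')\in\mathcal G^2/\Gamma_\infty$. Let $\Gamma$ act on non-zero columns $\lambda\in\Z^2$ by $\lambda\mapsto\sigma^{-1}\lambda$. The columns with entries $l_2,0$ represent the orbits, and their stabilizer is $\Gamma_\infty$. Hence
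\begin{equation}\label{eq:M}
\mathcal M=N\sum_gg^3\sum_{(\gamma,\gamma',\lambda)\bmod\Gamma}w(p)\overline{w(p')}\,\Psi(\gamma,\lambda)\overline{\Psi(\gamma',\lambda)}\,W(g^2z\lambda,g^2z'\lambda,h),
\end{equation}
where $p=gq$, $p'=gq'$, $h=g\det(z,z')$, and, with $z_0$ the top row of $M$,
\[ \Psi(\gamma,\lambda)=\e{\frac{m_1u_2}q+\alpha\lambda+m_2\frac{z_0\lambda}{z\lambda}},\qquad W(c,c',h)=\omega(c)\overline{\omega(c')}\,\eta\left(\frac{Nh}{cc'}\right). \]
Note that $h\ll C_2^2/N=HK/Q$.

\subsection{The Terms $h=0$}
We may take $z=(0,D)$ and $z'=(0,D')$, where $D,D'$ are the denominators of $\alpha_1,\alpha_1'$. Then $\lambda_2>0$, and $\lambda_1$ runs modulo $\lambda_2$. The sum over $\alpha,\alpha'$ is periodic in $\lambda_1$, and its terms are additive characters in $\lambda_1$ of frequency
\[ \alpha_1-\alpha_1'+\frac{m_2}{\lambda_2}\left(\frac q{D^2}-\frac{q'}{D'^2}\right). \]
Only integral frequencies survive, each with a factor $\lambda_2$. On the support of the weights $D\asymp D'$, and the last term is $O(Q^2/(C_2DD'))=o(1/(DD'))$. So $\alpha_1=\alpha_1'$, $D=D'$ and $q=q'$.

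The sum over $\lambda_2$ is smooth, of length $\asymp H/(g^2D)\gg qQ$. It is therefore negligible unless $\alpha_2=\alpha_2'$. There are at most $Dq$ choices of $\alpha$, so the contribution to $C^{-2}\mathcal M$ is
\begin{equation}\label{eq:diag}
\ll\frac N{C^2}\sum_gg^3\sum_{q\ll Q/g}\sum_{D\mid q}Dq\,\frac{C_2H}{g^4D^2}\lesssim\frac CK.
\end{equation}

\subsection{The Zero Frequency}
For $h\ne0$, expressing $z_0$ and $z_0'$ in the basis $z,z'$ gives
\begin{equation}\label{eq:recip}
\frac{z_0\lambda}{z\lambda}-\frac{z_0'\lambda}{z'\lambda}=\chi-\frac1h\left(p\frac{z'\lambda}{z\lambda}+p'\frac{z\lambda}{z'\lambda}\right),\qquad\chi=\frac{\det(z_0,z')+\det(z_0',z)}{\det(z,z')}.
\end{equation}
The group $\Gamma$ acts freely on these pairs $(\gamma,\gamma')$, so we may apply Poisson summation to $\lambda\in\Z^2$. The dual variable is $\beta=\xi z+\xi'z'\in\alpha-\alpha'+\Z^2$. For each $g$, each $\Gamma$-orbit of triples $(\gamma,\gamma',\beta)$ contributes to \eqref{eq:M} the term
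\begin{multline}\label{eq:term}
\frac{Nw(p)\overline{w(p')}}{|h|}\,\e{\frac{m_1u_2}q-\frac{m_1u_2'}{q'}+m_2\chi}\\
\times\iint W(c,c',h)\,\e{\frac{\xi c+\xi'c'}{g^2}-\frac{m_2}h\Big(\frac{pc'}c+\frac{p'c}{c'}\Big)}dc\,dc'.
\end{multline}
If $\beta=0$, then $\alpha=\alpha'$ and $\gamma=\sigma\gamma'$ for some $\sigma\in\Gamma$. We have $h=p\sigma_{21}$ and $\chi=(\sigma_{11}+\sigma_{22})/\sigma_{21}$. So the exponentials on the first line sum to $R_q(\sigma_{21})$, where $\sigma_{21}\ll HK/Q^2$. Note that $NH^2/C^2=H/(QK)$. By Lemma~\ref{lem:R}, the contribution to $C^{-2}\mathcal M$ is
\begin{equation}\label{eq:zero}
\lesssim\frac H{Q^2K}\sum_g\sum_{q\ll Q/g}\left(\frac{qHK}{Q^2}\right)^{1/2}\ll\left(\frac CK\right)^{1/2}\frac C{Q^3T^{3/2}}.
\end{equation}

\subsection{The Dual Sum}
If $\beta\ne0$, we may take $\beta=(0,\beta_2)$ with $\beta_2>0$. Its stabilizer is $\Gamma_\infty$, and $\alpha_1=\alpha_1'=f/D$. We use \eqref{eq:param} for both $\gamma$ and $\gamma'$, with representatives such that $a/r-a'/r'=D\beta_2$. Modulo $\Gamma_\infty$, the two fractions are taken up to a common integer translation, and then $(d,d')$ is taken modulo $(rk,r'k')\Z$.

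Put $\ba=(a,a')$, $\br=(r,r')$ and $\cL=\Z\ba+\Z\br$. The pairs of fractions $a/r>a'/r'$, up to translation, correspond bijectively to the pairs $(\cL,\br)$. Here $\cL\subset\Z^2$ is any lattice that projects onto $\Z$ in each coordinate, and $\br$ is any primitive vector of $\cL$ with positive entries. The index of $\cL$ is $b=ar'-a'r$. Solving for $\xi$ and $\xi'$ gives
\[ \frac\xi{g^2}=-\frac{bk'}{ph},\qquad\frac{\xi'}{g^2}=\frac{bk}{p'h}. \]

Fix $b$, and localize smoothly to $|h|\asymp J$, where $1\ll J\ll HK/Q$. As $C_2\ge Q^3$, the linear part of the phase in \eqref{eq:term} dominates. Integrating by parts in $c$ or $c'$, we may assume that
\[ |k|,|k'|\le K_b:=\frac{C^\epsilon QJ}{bH}\lesssim\frac Kb. \]
In particular $b\lesssim K$. If $kk'=0$, then $|h|$ is $p|k|$ or $p'|k'|$. This is $o(J)$, so $kk'\neq0$. Taking the first basis vector for $\lambda$ in \eqref{eq:recip}, we get
\[ \chi\equiv\frac{\bar d}k-\frac{\bar d'}{k'}+\frac1h\left(\frac{p'k'}k+\frac{pk}{k'}\right)\pmod1. \]
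The last term, like the non-linear phase in \eqref{eq:term}, is $O(QK_b/J)=o(1)$.

Fix $c_0$ in the support of $\omega$, and rescale $c-c_0$ and $c'-c_0$ by $H$. Then \eqref{eq:term} becomes
\[ NH^2w(p)\overline{w(p')}\,\psi(\gamma)\overline{\psi(\gamma')}\,\frac{e(A/h)}{|h|}\,G(k,k',p,p',h), \]
where
\[ \psi(\gamma)=\e{\frac{m_1k\bar f}q+\frac{m_1d\bar a}r+\frac{m_2\bar d}k},\qquad A=c_0b\left(\frac k{p'}-\frac{k'}p\right). \]
The function $G$ is the Fourier transform of a bump function, evaluated at monomials. It has bounded derivatives of all orders in the logarithms of its arguments, and it depends on no other variable of summation except $b$. By a dyadic partition and Mellin inversion in $k,k'$, at a cost $\lesssim1$, we may replace $G$ by $\zeta_k\zeta'_{k'}V(p/Q,p'/Q,h/J)$. Here $|\zeta_k|,|\zeta'_k|\le1$ are supported on $0<|k|\le K_b$. The function $V$ has bounded derivatives and is supported where its arguments have absolute value $\asymp1$. Put $F(h)=V(p/Q,p'/Q,h/J)e(A/h)/|h|$.

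We now sum over $d$ and $d'$. Let $X_d=z_2/z_1=\bar fa/r+Dd/(rk)$, so that $h=grr'kk'(X'_{d'}-X_d)$. Poisson summation gives the identity of $D$-periodic distributions
\[ \sum_{(d,k)=1}\psi(\gamma)\,\delta(X-X_d)=\frac rD\sum_{\substack{j,\iota\in\Z\\ja+\iota r=m_1k}}S(m_2,\nu,|k|)\,\e{\frac{\bar f\iota+jX}D}, \]
where $\nu=(m_1k\bar a-j)/r$. Integrating over one period, we find
\begin{multline*}
\sum_{d,d'}\psi(\gamma)\overline{\psi(\gamma')}F(h)\\
=\sum_j\frac{S(m_2,\nu,|k|)S(m_2,\nu',|k'|)}{gD|kk'|}\,\e{\frac{\bar f(\iota-\iota')}D}\hat F\left(\frac j{gDrr'kk'}\right).
\end{multline*}
Define vectors of $\cL$ by
\[ \by=j\ba+\iota\br,\qquad\by'=j\ba+\iota'\br,\qquad\bp=(p,p')=gD\br. \]
Then $y_1=m_1k$ and $y_2'=m_1k'$, and the argument of $\hat F$ equals
\[ B=\frac{\det(\by,\bp)}{bpp'kk'}. \]
The vector $\mathbf e=\bar a\ba-\frac{a\bar a-1}r\br$ has first entry $1$, so $\cL$ determines it modulo $(0,b)$. We have $\by=m_1k\,\mathbf e+(0,\nu b)$. Hence $\nu$ modulo $k$ depends only on $\cL$ and $\by$. Likewise $\nu'$ modulo $k'$ depends only on $\cL$ and $\by'$.

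For fixed $E=gD$, the sum over $g,D,f$ is therefore
\[ \frac1E\sum_{D\mid E}\ \sum_{\substack{f\bmod D\\(f,D)=1}}\e{\frac{\bar f(\iota-\iota')}D}. \]
This is $1$ if $E\mid\iota-\iota'$, that is, if $\by-\by'\in\Z\bp$, and it is $0$ otherwise. So the terms with $\beta\ne0$ contribute
\begin{equation}\label{eq:dual}
\lesssim\frac H{QK}\sum_{b\lesssim K}\sup|\mathcal B_b|
\end{equation}
to $C^{-2}\mathcal M$, up to a negligible error. The supremum is over $J,V,\zeta,\zeta'$, and
\[ \mathcal B_b=\sum_{[\Z^2:\cL]=b}\ \sum_{\ell\in\Z}\ \sum_{\substack{\by,\by',\bp\in\cL\\\by-\by'=\ell\bp}}a_\cL(\by)\,a'_\cL(\by')\,w(p)\overline{w(p')}\,\hat F(B). \]
Here $a_\cL(\by)=\zeta_kS(m_2,\nu,|k|)/|k|$ if $y_1=m_1k$, and it is zero otherwise. Weil's bound gives $a_\cL(\by)\lesssim|y_1|^{-1/2}$, and similarly $a_\cL'(\by')\lesssim|y_2'|^{-1/2}$.

\begin{lem}\label{lem:B}
With $\delta=bQK_b/J=C^\epsilon Q^2/H$, we have
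\[ \mathcal B_b\lesssim Q+T^{1/2}Q^2\delta K_b+\frac{TK_b^2}Q+K_b+Q\delta K_b^2. \]
\end{lem}

We postpone the proof to section \ref{sec:bounds}. Together with \eqref{eq:diag}, \eqref{eq:zero} and \eqref{eq:dual}, the lemma gives
\[ |\Sigma|^2\lesssim\frac CK+\left(\frac CK\right)^{1/2}\frac C{Q^3T^{3/2}}+\frac C{QT}+Q^3T^{1/2}+\frac{KC}{Q^3}+KQ^2. \]
Each term is at most $C^{5/7}$, because $K=C^{2/7}$, $T\le C^{1/7}$, $Q^3T\ge C^{5/7}$ and $C^{4/7}\le Q^3\le C^{9/14}$. This proves Proposition~\ref{prop:mid}.

\section{Applications}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $x_i\in\Z+\frac12$. Take a smooth partition of unity on $(0,x_i)$ whose pieces shrink geometrically towards both endpoints. Only $O(\log2x_i)$ pieces meet the integers, and each is a weight of some type $(C_i,T_i)$ with $C_i\le x_i$. So it suffices to show $\Sigma\lesssim C^{5/14}$, and by symmetry we may take $C_1\le C_2$.

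By \eqref{eq:trivial}, we may assume that $T_1T_2\le C^{1/7}$. If $C_1\ge C^{3/14}$, then $C_2/C_1^2\le C^{5/14}$, and Proposition~\ref{prop:SL3} applies. If $C_1\le C^{3/14}$ and $C_1^3T_2\le C^{5/7}$, we use Proposition~\ref{prop:SL2}. Its second term is $C^{7/32}C_1^{33/64}\le C^{295/896}<C^{5/14}$. The remaining case is Proposition~\ref{prop:mid}.
\end{proof}

Corollary~\ref{cor:main} follows by partial summation in both variables. For the first statement, note that $c_1\asymp(X^2Y)^{1/3}$ and $c_2\asymp(XY^2)^{1/3}$ in $\mathcal S_f(X,Y)$.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Suppose that $\theta>\beta$. Choose a cusp form with $\sigma>\max(\beta,\theta/2)$, and apply Lemma~\ref{lem:positive} with its weight $d$ and with $\tau=t$. By partial summation, $\mathcal K(f)\ll_\tau X^{2\beta+2\epsilon}$. Hence $X^{2\sigma}\ll_\varphi X^{2\beta+O(\epsilon)}+X^\theta$. For small $\epsilon$ this fails as $X\to\infty$.
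\end{proof}

\section{Bounds for the Dual Sum}\label{sec:bounds}

It remains to prove Lemma~\ref{lem:B}. By \eqref{eq:sizes}, $Q\delta\lesssim1$ and $T\delta\lesssim T^{-1/2}$. The integral $\hat F(B)$ has phase $A/h-Bh$, where $A/J\lesssim T$. So it is negligible unless $BJ\lesssim T$, and the first and second derivative tests give
\begin{equation}\label{eq:vdC}
\hat F(B)\ll(1+|B|J)^{-1/2}.
\end{equation}
Since $\det(\by,\bp)=\det(\by',\bp)$, we have
\begin{equation}\label{eq:slopes}
\delta|B|J\gg\left|\frac{y_2}{y_1}-\frac{p'}p\right|+\left|\frac{y_1'}{y_2'}-\frac p{p'}\right|.
\end{equation}
So we may assume that the coefficients vanish unless the slopes $\rho=y_2/y_1$ and $\rho'=y_2'/y_1'$ lie in $[\frac13,3]$. Then $\ell\ll K_b/Q$.

Each $\cL$ is defined by a congruence $y_2\equiv\kappa y_1\pmod b$, so a given $\by$ lies in at most $(y_1,b)$ of these lattices. For $Z,\Delta>0$, let $\mathcal R_\by(Z,\Delta)$ count the $u\in\Z^2$ with $0<|u_1|\le Z$ and $|u_2-\rho u_1|\le\Delta$. Given $y_1$ and $u_1$, the integer $u_2y_1-u_1y_2$ is a multiple of $(y_1,u_1)$ of size at most $\Delta|y_1|$. Each of its values allows $O((y_1,u_1))$ values of $y_2$. Thus $\sum_{y_2}\mathcal R_\by(Z,\Delta)\lesssim Z(1+\Delta|y_1|)$, and
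\begin{equation}\label{eq:count}
\sum_\by\frac{(y_1,b)}{|y_1|}\lesssim K_b,\qquad\sum_\by\frac{(y_1,b)}{|y_1|}\mathcal R_\by(Z,\Delta)\lesssim Z(1+\Delta K_b).
\end{equation}
The sums are over $\by\in\Z^2$ with $0<|y_1|\ll K_b$ and slope in $[\frac13,3]$.

\subsection{The Terms $\ell=0$}
Here $\by=\by'$. Split the sum dyadically according to the size $R\lesssim T$ of $1+|B|J$. By \eqref{eq:slopes}, the vector $\bp$ is counted by $\mathcal R_\by(2Q,O(RQ\delta))$. So \eqref{eq:vdC} and \eqref{eq:count} bound these terms by
\[ \lesssim\max_RR^{-1/2}Q(1+RQ\delta K_b)\lesssim Q+T^{1/2}Q^2\delta K_b. \]

\subsection{The Terms $\ell\ne0$}
Fix $\ell$ and $\cL$. Now $\bp=(\by-\by')/\ell$ is linear in $\by$ and $\by'$, and $\|\hat w\|_1\ll1$. So Fourier inversion absorbs $w(p)\overline{w(p')}$ into the coefficients, while $V$ still ensures that $p,p'\asymp Q$. We are left with one bilinear form for each class modulo $\ell\cL$.

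Put $L=K_b/(|\ell|Q)\gg1$, and give $\by$ the coordinates $s=y_1/(\ell Q)\ll L$ and $\vartheta=L\rho\asymp L$. Do the same for $\by'$. The functions
\[ \frac pQ=s-s',\quad\frac{p'}Q=\frac{s\vartheta-s'\vartheta'}L,\quad\frac{m_1k}{K_b}=\pm\frac sL,\quad\frac{m_1k'}{K_b}=\pm\frac{s'\vartheta'}{L^2},\quad\rho'=\frac{\vartheta'}L \]
have bounded derivatives of every positive order. From $\ell\det(\by,\bp)=-\det(\by,\by')$ we get $B=m_1^2(\rho-\rho')/(b\ell pp'\rho')$. The substitution $t=-\sgn(\ell)m_1^2Q^2h/(Jpp'\rho')$ therefore gives
\[ \hat F(B)=\int_{|t|\asymp1}V_1\,\e{\frac{t(\vartheta-\vartheta')}\delta+\frac{T\Phi}t}dt. \]
Here $\Phi(s,\vartheta,s',\vartheta')$ is real. Wherever $p,p'\asymp Q$, both $\Phi$ and $V_1(s,\vartheta,s',\vartheta',t)$ are $\lesssim1$, together with all their derivatives.

Divide the $(s,\vartheta)$-plane into cells of size $T^{-1}\times T^{-1/2}$. The integral is negligible unless $s-s'\ll1$ and $\vartheta-\vartheta'\lesssim T\delta\lesssim T^{-1/2}$. So each cell interacts with $\lesssim T$ others. On an interacting pair of cells, Taylor's theorem gives
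\[ T\Phi=T(\Phi_0+\Phi_1\vartheta+\Phi_2\vartheta')+\Phi_3, \]
where $\Phi_0$ and $\Phi_1,\Phi_2\lesssim1$ are constants. Once the cells are rescaled to unit size, $\Phi_3$ and its derivatives are $\lesssim1$. A Fourier expansion of $V_1e(\Phi_3/t)$ then separates $\by$ from $\by'$, at a cost $\lesssim1$ uniformly in $t$.

By Cauchy's inequality, the pair of cells contributes $\lesssim$ a sum of two integrals of the form
\[ \int_{|t|\asymp1}\Big|\sum_\by\tilde a(\by)\,\e{\vartheta\Big(\frac t\delta+\frac{T\Phi_1}t\Big)}\Big|^2dt,\qquad\tilde a(\by)\lesssim|y_1|^{-1/2}, \]
with $\by$ in one cell and one class modulo $\ell\cL$. Since $T\delta\Phi_1=o(1)$, the frequency $t/\delta+T\Phi_1/t$ has size and derivative $\asymp1/\delta$. Take it as the variable of integration and majorize by a Fej\'er kernel. The integral is then
\[ \ll\sum_\by|\tilde a(\by)|^2\,\#\{\by^*:|\vartheta^*-\vartheta|\le\delta\}, \]
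where $\by^*$ runs over the same cell and class.

Write $\by^*=\by+\ell u$. Then $|u_1|\le Q/T$, and $|u_2-\rho u_1|=|y_1^*(\rho^*-\rho)/\ell|\ll Q\delta$. There are $\lesssim1$ such $u$ with $u_1=0$. Summing over pairs of cells, classes and lattices, and using \eqref{eq:count}, each $\ell$ contributes
\[ \lesssim T\sum_\by\frac{(y_1,b)}{|y_1|}\Big(1+\mathcal R_\by\big(Q/T,O(Q\delta)\big)\Big)\lesssim TK_b+Q+Q^2\delta K_b. \]
There are $O(K_b/Q)$ non-zero values of $\ell$. This gives the last three terms of Lemma~\ref{lem:B} and completes the proof.

\end{document}
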